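\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}[corollary]{Lemma}
\newtheorem{proposition}[corollary]{Proposition}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Prob}{{\bf P}}
\newcommand{\E}{{\bf E}}
\newcommand{\p}{\partial}
\newcommand{\pairs}{{\mathcal A}}
\newcommand{\soup}{{\mathcal S}}
\newcommand{\lm}{{\mathsf m}}
\newcommand{\pot}{{\mathsf a}}
\newcommand{\co}{{\bf c}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\ex}{{\rm ex}}
\newcommand{\nm}[1]{\langle #1\rangle}
\newenvironment{aside}
{\medskip\hrule\begin{quote}\small}{\end{quote}\hrule\medskip}

\title{The rate of convergence to the\\ two-sided loop-erased random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
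Lawler showed that the loop-erased random walk (LERW) conditioned to visit
the origin converges to the infinite two-sided LERW, with an error that
decays like an unspecified power of the size of the domain. We prove that
in $\Z^2$ the best power is $1/4$, and that the estimate holds in arbitrary
domains. In $\Z^3$ we show that the power is at most $\beta-1$, where
$\beta$ is the growth exponent.
\end{abstract}

\section{Introduction}

This paper concerns the speed at which a loop-erased random walk (LERW),
viewed from a point that it visits, forgets the domain in which it runs.
We first describe the measures involved. Let $C_n=\{z\in\Z^d:|z|<e^n\}$.
If $\eta$ is a self-avoiding walk (SAW), then $|\eta|$ is its number of
steps and $\eta^R$ is its reversal. We write $\eta\prec\gamma$ if $\eta$ is
a subpath of $\gamma$, traversed in the same direction.

\begin{itemize}
\item \textbf{LERW through the origin}. Let $0\in A\subset\Z^d$ and let $x,y$
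be distinct points of $\p A$. Erasing loops from the random walk paths from
$x$ to $y$ in $A$ gives each SAW $\gamma$ the weight
$(2d)^{-|\gamma|}F_\gamma(A)$. Here $\log F_\gamma(A)$ is the random walk
loop measure $\lm$ of the loops in $A$ that meet $\gamma$. Let
$\Lambda(\eta)=\Lambda_A(\eta)$ be the total weight of the $\gamma$ with
$\eta\prec\gamma$, and $\Lambda(0)$ the weight of those that visit $0$. We
always assume $\Lambda(0)>0$ and set
\[ \lambda^\#_{A,x,y}(\eta)=\Lambda(\eta)/\Lambda(0). \]

\item \textbf{Patterns}. $\pairs_k$ is the set of SAWs through the origin
with both endpoints in $\p C_k$ and all other vertices in $C_k$. A SAW
through the origin consists of two \emph{arms} $\gamma^1,\gamma^2$ started
at $0$.

\item \textbf{Tilted pairs}. Let $\mu_n$ be the law of the infinite one-sided
LERW stopped at $\p C_n$. For $\gamma\in\pairs_n$ let
$\lambda_n(\gamma)=\mu_n(\gamma^1)\mu_n(\gamma^2)e^{-L_n(\gamma)}$, where
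$L_n(\gamma)$ is the measure of the loops in $C_n\setminus\{0\}$ that meet
both arms. For $d=2$, loops that disconnect $0$ from $\p C_n$ are left out.
We write $\lambda_n(\eta)$ for the mass of $\{\gamma:\eta\prec\gamma\}$,
$|\lambda_n|$ for the total mass, and $\lambda_n^\#=\lambda_n/|\lambda_n|$.
\end{itemize}

The main theorem of Lawler \cite{L} says that there exist $\alpha>0$ and a
function $p$, the law of the \emph{infinite two-sided LERW}, such that for
$1\le k<n$, $\eta\in\pairs_k$, and simply connected $A\supset C_{n+1}$,
\begin{equation}\label{lawler}
\lambda^\#_{A,x,y}(\eta)=p(\eta)\,[1+O(e^{\alpha(k-n)})],\qquad
\lambda^\#_n(\eta)=p(\eta)\,[1+O(e^{\alpha(k-n)})].
\end{equation}
By the symmetry of $\lambda_n$, $p(\eta)=p(\eta^R)$. The exponent $\alpha$
comes from a coupling and is not explicit. In the plane we find its best
value and remove the hypothesis on $A$. Throughout, implicit constants
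depend only on $d$.

\begin{theorem}\label{main}
Let $d=2$. There exists $N$ such that the following holds for all $k\ge1$,
$n\ge k+N$ and $\eta\in\pairs_k$. For every set $A\supset C_{n+1}$ and all
$x,y\in\p A$,
\begin{equation}\label{oriented}
\lambda^\#_{A,x,y}(\eta)=p(\eta)\,\big[1+O(e^{(k-n)/4})\big].
\end{equation}
If $x$ and $y$ are joined to infinity in $\Z^2\setminus A$, as they are when
$A$ is finite and simply connected, then
\begin{equation}\label{unoriented}
\lambda^\#_{A,x,y}(\eta)+\lambda^\#_{A,x,y}(\eta^R)
=2p(\eta)\,\big[1+O(e^{k-n})\big].
\end{equation}
For all other $A,x,y$, \eqref{unoriented} holds with error
$O((n-k)^3e^{k-n})$. Moreover,
\begin{equation}\label{tilted}
\lambda_n^\#(\eta)=p(\eta)\,\big[1+O((n-k)^3e^{k-n})\big].
\end{equation}
\end{theorem}

The value of $\alpha$ is irrelevant when $n-k$ is bounded, so in the plane
both parts of \eqref{lawler} hold with $\alpha=1/4$. Theorem \ref{main}
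also covers the radial LERW from an interior point $x$, by removing $x$
from the domain and averaging over $y$. Our second result shows that the
exponents cannot be improved.

\begin{theorem}\label{sharp}\leavevmode
\begin{enumerate}
\item Let $d=2$. There exist $c>0$ and $N$ such that for all $k\ge1$ and
$n\ge k+N$ we can find a square $A\supset C_{n+1}$, points $x,y\in\p A$ and
$\eta\in\pairs_k$ with $p(\eta)>0$ and
\[ \lambda^\#_{A,x,y}(\eta)\ge p(\eta)\,[1+c\,e^{(k-n)/4}]. \]
The exponent $1$ in \eqref{unoriented} is also optimal.
\item If the first estimate in \eqref{lawler} holds with exponent $\alpha$,
then $\alpha\le\beta-1$ for $d=3$, where $\beta\in(1,5/3]$ is the growth
exponent of the LERW, and $\alpha\le1$ for $d\ge4$.
\end{enumerate}
\end{theorem}

The growth exponent is $5/4$ for $d=2$ and $2$ for $d\ge4$, so the upper
bound is the growth exponent minus one in every dimension. We expect it to
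be sharp in general, but we prove this only for $d=2$. In particular, the
optimal exponent for $d=3$ remains open.

\begin{aside}
The slowest part of the error is the direction of travel. In a domain of
size $R$, the LERW uses a central edge with probability about
$R^{\beta-d}$. Its net flow through that edge equals the net flow of the
random walk, which is of order $R^{1-d}$. The ratio $R^{1-\beta}$ measures
a bias that the reversible limit $p$ does not have.
\end{aside}

Our starting point is Fomin's identity \cite{Fomin} with signs along a cut.
The cut goes back to Kenyon \cite{Kenyon}, and the form that we use is due
to Lawler \cite{Ledge} and Bene\v s, Lawler and Viklund \cite{BLV}. These
two papers also give the measure of loops with odd winding number, which is
the source of the number $1/4$. Determinantal formulas for the planar $p$
were found in \cite{BLV2} and by Kenyon and Wilson \cite{KW2}, and our
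formula \eqref{q} is a version of the one in \cite{BLV2}. That paper takes
independence of the boundary conditions, with its unspecified exponent,
from \cite{L}. The equality of the two net flows is used in
\cite{KW1,Ledge}. For $d=4$ the two-sided walk was constructed in
\cite{LSW}. We know of no earlier explicit rate in \eqref{lawler} for $d=2$.

We outline the argument. In Section \ref{mainsec} we assume that $x,y$ are
joined to infinity. We expand Fomin's determinant over two squares, one at
the scale of $\eta$ and one at the scale of $A$. Planarity forces all terms
of the expansion to have the same sign. Estimates for Green's functions
therefore give \emph{relative} errors, uniformly in $\eta,A,x,y$, and no
coupling is needed. In Section \ref{gensec} we write the remaining measures,
up to a small remainder, as mixtures of measures of the first kind. This
requires a separation lemma, which is proved in the appendix. Theorem
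\ref{sharp} is proved in Section \ref{sharpsec}.

\section{The main theorem}\label{mainsec}

\subsection{Notation and known results}

Unless we say otherwise, $d=2$ and $\Z^2\subset{\mathbb C}$. We write
$\lesssim$ for an inequality up to a constant.

\begin{itemize}
\item Let $o=(1+i)/2$ and $\nm z=\|z-o\|_\infty$. Let
$Q_s=\{z\in\Z^2:\nm z\le s\}$ and $\Gamma_s=\{z\in\Z^2:\nm z=s\}$, where $s$
is tacitly rounded to a half-integer. Let $B_\rho=\{z\in\Z^2:|z|<\rho\}$.

\item The \emph{cut} is the vertical ray below $o$. For a curve $\omega$,
$\sgn(\omega)$ is $1$ or $-1$ according as it crosses the cut an even or odd
number of times. $P^+$ is the transition matrix of the simple random walk
$S$, and $P^-$ is the same matrix with the sign changed on edges that cross
the cut.

\item $G^\pm_U(z,w)$ is the $P^\pm$-weight of the paths from $z$ to $w$ in
$U$. $H^\pm_U(z,w)$ is the weight of the paths from $z$ to $w\in\p U$ whose
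intermediate vertices lie in $U$. For finite $U$ and $V\subset U$,
\[ F^\pm_V(U)=\det G^\pm_U|_{V}
=\frac{\det(I-P^\pm|_{U\setminus V})}{\det(I-P^\pm|_U)}. \]
Points of $V$ outside $U$ are ignored, and we usually drop the superscript
$+$. Note that $F^\pm_{V\cup V'}(U)=F^\pm_V(U)F^\pm_{V'}(U\setminus V)$.

\item A \emph{spinor} is a function on $\Z^2$, regarded as an odd function
on the double cover branched at $o$. It is harmonic at $z$ if
$P^-f(z)=f(z)$. Let $\zeta(z)\in\R^2$ be a branch of $\sqrt{z-o}$ off the
cut.

\item For $u,v\in\R^2$, $u\wedge v=u_1v_2-u_2v_1$. For a kernel $\Phi$,
\[ \Phi[zw;z'w']=\Phi(z,z')\Phi(w,w')-\Phi(z,w')\Phi(w,z'). \]
\end{itemize}

Call a loop \emph{odd} if it winds an odd number of times about $o$, and let
\[ \kappa(U)=\frac{\det(I-P^-|_U)}{\det(I-P^+|_U)}
=\exp\{2\lm(\mbox{odd loops in }U)\}. \]
Then for $V\subset U$,
\begin{equation}\label{kappa}
F_V(U)\,\kappa(U\setminus V)=F^-_V(U)\,\kappa(U),\qquad
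\kappa(U)\ge\kappa(V)\,\kappa(U\setminus V).
\end{equation}
By \cite[Proposition 4.1]{Ledge} or \cite[Theorem 1.4]{BLV},
\begin{equation}\label{quarter}
\kappa(Q_s)\asymp s^{1/4}.
\end{equation}

For distinct $a,b,x,y\in\p U$, let $W^\pm_U(ax,by)$ be the sum, over
disjoint SAWs from $a$ to $x$ and from $b$ to $y$ in $U$, of the product of
their $P^\pm$-weights and the factor $F^\pm(U)$ of their union. Fomin's
identity (\cite{Fomin}; see \cite{BLV} for signed weights) is
\begin{equation}\label{fomin}
H^\pm_U[ab;xy]=W^\pm_U(ax,by)-W^\pm_U(ay,bx).
\end{equation}
It remains true if we prescribe the boundary edges used at $x$ and $y$. Put
\[ \Pi_U(ab;xy)=W_U(ax,by)+W_U(ay,bx). \]
If $U_1,U_2$ are disjoint subsets of $U$, then monotonicity of $F$ gives
\begin{equation}\label{Wbounds}
H_{U_1}(a,x)H_{U_2}(b,y)\le W_U(ax,by)\le H_U(a,x)H_U(b,y).
\end{equation}

We use freely the Harnack inequality, the difference estimates, the
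asymptotics of the potential kernel $\pot$, and the Beurling estimate; see
\cite{LL}. The last of these says that a walk crosses an annulus with radii
$r<R$ without hitting a given crossing path, or a diagonal ray, with
probability $O((r/R)^{1/2})$. We also need \cite[Lemma 2.11]{L}, which goes
back to \cite{Masson}. (Numbered references to \cite{L} are to its first
arXiv version.)

\begin{lemma}\label{rw}
Suppose that $V\subset B_\rho$ and $z\in\p B_\rho$, or that
$V\cap B_\rho=\emptyset$ and $z\in\p(\Z^2\setminus B_\rho)$. For large
$\delta<\rho/2$, run a walk from $z$ to distance $\delta$, conditioned to
avoid $V\cup\{z\}$ after time $0$. With probability at least $c$ it ends at
distance at least $\delta/2$ from the circle of radius $\rho$, on the side
opposite to $V$.
\end{lemma}

\subsection{Some results about spinors}

\begin{lemma}\label{beur}
Let $f$ be a spinor that is harmonic on $\{r<\nm z<R\}$, and let
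$M_s=\max_{\Gamma_s}|f|$. Then for $r\le\nm z\le R$,
\[ |f(z)|\lesssim(r/\nm z)^{1/2}M_r+(\nm z/R)^{1/2}M_R. \]
If at each point of $Q_r$ the spinor is either harmonic or zero, then the
first term can be omitted.
\end{lemma}

\begin{proof}
We use a reflection, as in \cite{Ledge,BLV2}. The diagonal through $o$ meets
$\Z^2$ in two rays ${\mathcal R}_+,{\mathcal R}_-$. Let $\iota$ be the lift
to the double cover of the reflection in this diagonal that fixes the points
above ${\mathcal R}_+$. It exchanges the two points above each vertex of
${\mathcal R}_-$. Hence $f=f_++f_-$, where $f_\pm=(f\mp f\circ\iota)/2$
vanishes on ${\mathcal R}_\pm$. Each $|f_\pm|$ is subharmonic in the annulus,
and the Beurling estimate gives the first claim.

Under the extra hypothesis, $|f|$ is subharmonic inside $\Gamma_R$. Thus for
$L<R/r$,
\[ M_r\le M_{Lr}\le CL^{-1/2}M_r+C(Lr/R)^{1/2}M_R. \]
Taking $L$ to be a large constant gives $M_r\lesssim(r/R)^{1/2}M_R$, and
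this is trivial if $R/r\le L$.
\end{proof}

\begin{lemma}\label{green}
The limit $G^-=\lim_{R\to\infty}G^-_{Q_R}$ exists, and
$|G^-(z,w)|\lesssim(\nm z/\nm w)^{1/2}$ for $\nm w\ge2\nm z$. If
$A\supset Q_R$ is finite, then $E_A=G^--G^-_A$ is positive semidefinite, is
harmonic on $A$ in each variable, and satisfies
\[ |E_A(z,w)|\lesssim(\nm z\nm w)^{1/2}/R,\qquad z,w\in Q_{R/2}. \]
\end{lemma}

\begin{proof}
For a square $Q=Q_R$, the same splitting gives
$|G_Q^-g|\le\sum_\pm G_{\Z^2\setminus{\mathcal R}_\pm}|g_\pm|$. By the
Beurling estimate, $G_Q^-$ obeys the bound claimed for $G^-$, uniformly in
$Q$. Since the expected time spent in $Q_s$ before hitting a ray is
$O(s^2)$, we also get
\begin{equation}\label{source}
|G^-_Qg|\lesssim s^2\max|g|\quad\mbox{if $g$ is supported on }Q_s.
\end{equation}
As a quadratic form, $G^-_U$ increases with $U$, because $(g,G_U^-g)$ is the
maximum of $2(g,f)-(f,(I-P^-)f)$ over $f$ supported on $U$. Let $R'>R$ and
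$z\in Q_{R/2}$. The spinor $G^-_{Q_{R'}}(\cdot,z)-G^-_{Q_R}(\cdot,z)$ is
harmonic on $Q_R$ with boundary values $O((\nm z/R)^{1/2})$. By Lemma
\ref{beur}, its value at $z$ is $O(\nm z/R)$. Monotonicity and the
Cauchy--Schwarz inequality give the remaining assertions.
\end{proof}

The next lemma is a Taylor expansion at the branch point. The proof follows
the compactness method of Avellaneda and Lin \cite{AL}. Discrete square
roots are constructed differently in \cite{BLV2,KW2}.

\begin{lemma}\label{taylor}
There is an $\R^2$-valued harmonic spinor $\varphi$ on $\Z^2$ such that
$\varphi-\zeta$ is bounded. Fix $z_1,z_2$ with $\varphi(z_1),\varphi(z_2)$
linearly independent, and for a real spinor $f$ define $\co(f)\in\R^2$ by
$\co(f)\cdot\varphi(z_j)=f(z_j)$, $j=1,2$. If $R$ is large, $f$ is harmonic
inside $\Gamma_R$, and $|f|\le1$ on $Q_R$, then
\[ |f(z)-\co(f)\cdot\varphi(z)|\lesssim(\nm z/R)^{3/2},\qquad z\in Q_R. \]
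\end{lemma}

\begin{proof}
For $j=1,3$, let $\zeta^j$ denote the complex power. Taylor's theorem gives
$(I-P^-)\zeta^j=O(\nm z^{j/2-4})$. Summing \eqref{source} over dyadic
annuli shows that $G^-_Q(I-P^-)\zeta^j$ is bounded uniformly in $Q$. We
subtract it from $\zeta^j$ and let $Q\uparrow\Z^2$ along a subsequence. This
gives harmonic spinors $\varphi_j=\zeta^j+O(1)$, and we set
$\varphi=\varphi_1$.

Let ${\mathcal H}$ be the span of the four components of
$\varphi_1,\varphi_3$, and let
$\ex(s)=\min_{g\in{\mathcal H}}\max_{Q_s}|f-g|$. We claim that there exist
$\theta<1$ and $s_0$ such that $\ex(\theta s)\le\theta^2\ex(s)$ whenever
$s\ge s_0$ and $f$ is harmonic inside $\Gamma_s$. To see this, take any
sequence of such spinors with $s\to\infty$, normalized so that
$\ex(s)=\max_{Q_s}|f|=1$. By the difference estimates and Lemma \ref{beur},
a subsequence of $f(o+s\,\cdot)$ converges locally uniformly in the open
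square to a continuum harmonic spinor bounded by $1$. Near $0$, the limit
has the form ${\rm Re}(b_1w^{1/2}+b_3w^{3/2})+O(|w|^{5/2})$ with a universal
constant. Since $s^{-j/2}\varphi_j(o+sw)\to w^{j/2}$, we get
$\limsup\ex(\theta s)\le C\theta^{5/2}$. The claim follows on choosing
$\theta$ with $C\theta^{5/2}<\theta^2$.

Apply the claim at the radii $s_i=\theta^iR$, down to a large constant. Let
$b_{1,i}\cdot\varphi_1+b_{3,i}\cdot\varphi_3$ be a minimizer at radius $s_i$.
Then $\ex(s_i)\lesssim(s_i/R)^2$, and hence
\[ |b_{j,0}|\lesssim R^{-j/2},\qquad
|b_{j,i+1}-b_{j,i}|\lesssim s_i^{2-j/2}R^{-2}. \]
Therefore $|b_{3,i}|\lesssim R^{-3/2}$ for all $i$. If $b$ is the last of the
$b_{1,i}$, then $|b_{1,i}-b|\lesssim s_i^{3/2}R^{-2}$. It follows that
$|f(z)-b\cdot\varphi(z)|\lesssim(\nm z/R)^{3/2}$. Evaluating at $z_1,z_2$
gives $\co(f)-b=O(R^{-3/2})$, which completes the proof.
\end{proof}

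\begin{lemma}\label{psi}
Let $\psi(w)=\co(G^-(\cdot,w))$. As $s\to\infty$, $s^{1/2}\psi(o+sw)$
converges to $(4/\pi)\sqrt w/|w|$, locally uniformly for $w\ne0$ and
together with its first difference quotients.
\end{lemma}

\begin{proof}
The spinor $\psi$ is harmonic off $\{z_1,z_2\}$ and is $O(\nm w^{-1/2})$.
Every subsequential limit is therefore a harmonic spinor bounded by
$C|w|^{-1/2}$. By its Fourier series, it equals $T(\sqrt w/|w|)$ for a real
$2\times2$ matrix $T$.

Let $\chi$ be a smooth radial function of compact support that equals $1$
near $0$, and put $\chi_s(z)=\chi((z-o)/s)$. Applying $\co$ to the identity
$G^-(I-P^-)(\chi_s\varphi)=\chi_s\varphi$ gives
\[ \sum_w\psi(w)\otimes(I-P^-)(\chi_s\varphi)(w)=I \]
for large $s$. The sum is supported where $\nm w\asymp s$, and it converges to
\[ -\frac T4\int\frac{\sqrt w}{|w|}\otimes\Delta(\chi\sqrt w)\,dw
=\frac T4\int_0^{2\pi}e^{i\theta/2}\otimes e^{i\theta/2}\,d\theta
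=\frac\pi4\,T \]
by Green's formula. Hence $T=(4/\pi)I$.
\end{proof}

\subsection{A lemma about loop measures}

\begin{lemma}\label{trace}
Let $U$ be finite, $r\ge1$, $K\subset U\cap Q_r$, and $G=G^\pm_U|_K$. Let $E$
be a positive semidefinite kernel on $Q_{3r}$ that vanishes when an argument
is outside $U$ and is $P^\pm$-harmonic on $U\cap Q_{2r}$ in each variable.
Then
\[ 0\le\log\frac{\det(G+E|_K)}{\det G}\le\tr(G^{-1}E|_K)
\lesssim\max_{z\in Q_{3r}}E(z,z). \]
\end{lemma}

\begin{proof}
Only the last inequality needs proof. Write $E=\sum_if_i\otimes f_i$ with
each $f_i$ in the range of $E$. The number $(f,G^{-1}f)$ is the minimal
energy $(g,(I-P^\pm)g)$ among functions $g$ that are supported on $U$ and
agree with $f$ on $K$. Take $g=\chi f_i$, where $\chi=1$ on $Q_r$, $\chi=0$
off $Q_{2r}$, and $|\nabla\chi|\lesssim1/r$. Since $f_i$ is harmonic wherever
$g\ne0$, the energy of $g$ is
\[ \frac12\sum_{z,w}P^\pm(z,w)f_i(z)f_i(w)\,[\chi(z)-\chi(w)]^2
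\lesssim r^{-2}\sum_{z\in Q_{3r}}f_i(z)^2. \]
Now sum over $i$.
\end{proof}

If $U\subset U'$ agree on $Q_{3r}$, we can take $E=G_{U'}-G_U$. The lemma
then bounds $\log[F_K(U')/F_K(U)]$, which is the measure of the loops in $U'$
that meet $K$ and leave $U$. In this case $E(z,z)=\E^z[G_{U'}(S_\tau,z)]$,
where $\tau$ is the exit time of $U$. With $U=C_j\setminus\xi$ and
$U'\uparrow\Z^2\setminus\xi$, two applications of the Beurling estimate give
the following.

\begin{corollary}\label{loops}
Let $l\ge1$, $j\ge l+5$, and let $\xi$ be a path from $C_l$ to $\p C_j$. The
loops that avoid $\xi$, meet $C_l$ and leave $C_j$ have measure
$O(e^{l-j})$.
\end{corollary}

\subsection{Signs}

Let $A$ be finite, and let $x,y$ now denote boundary \emph{edges} whose outer
endpoints are distinct and lie in the unbounded component of
$\Z^2\setminus A$. Suppose $s<t$, $Q_{t+1}\subset A$, and $D=Q_{s-1}$. Let
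$\eta\in\pairs_k$ run from $a$ to $b$, with vertex set $K\subset D$.

\begin{lemma}\label{signs}
We have
\begin{align}
\Lambda(\eta)-\Lambda(\eta^R)&=4^{-|\eta|}F_K(A)\,H_{A\setminus K}[ab;xy],
\label{anti}\\
\Lambda(\eta)+\Lambda(\eta^R)&=4^{-|\eta|}\kappa(A)F^-_K(A)\,
\big|H^-_{A\setminus K}[ab;xy]\big|.\label{sym}
\end{align}
Each of the products
\[ H^-_{D\setminus K}[ab;zw]\,\big(\zeta(z)\wedge\zeta(w)\big),\qquad
H^-_{A\setminus Q_t}[z'w';xy]\,\big(\zeta(z')\wedge\zeta(w')\big) \]
keeps one sign as $z,w$ range over $\Gamma_s$ and $z',w'$ over $\Gamma_t$.
Moreover,
\begin{equation}\label{abs}
\big|H^-_{D\setminus K}[ab;zw]\big|
=\frac{\Pi_{D\setminus K}(ab;zw)}{\kappa(D\setminus K)},\quad
\big|H^-_{A\setminus Q_t}[z'w';xy]\big|
=\frac{\Pi_{A\setminus Q_t}(z'w';xy)}{\kappa(A\setminus Q_t)}.
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{anti} is \eqref{fomin}; for \eqref{sym} compare \cite{BLV}.
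In each of the three signed determinants, the paths in \eqref{fomin} meet
every odd loop of the relevant set $U$. By \eqref{kappa}, their factor
$F^-(U)$ equals $F(U)/\kappa(U)$. It remains to find the signs of the terms.
We use two facts.

(i) Remove from the plane the closed unit squares centered at the vertices
of the unbounded component of $\Z^2\setminus A$. The component of $o$ in what
is left is simply connected. Along a crosscut of it from $x$ to $y$, the
change of $\arg(z-o)$ takes one value if $o$ is on the left, and a value
smaller by $2\pi$ if $o$ is on the right. So $\sgn$ of the crosscut takes
opposite values in the two cases.

(ii) Along a crosscut $\gamma$ from $z$ to $w$ of a square centered at $o$,
the change $\Theta$ of $\arg(z-o)$ lies in $(0,2\pi)$ if $o$ is on the left
and in $(-2\pi,0)$ otherwise. Also,
$\sgn(\gamma)\,\zeta(z)\wedge\zeta(w)=|\zeta(z)||\zeta(w)|\sin(\Theta/2)$.

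For a lattice path through $0$, the side on which $o$ lies is determined by
the two steps at $0$, and reversal changes it. Thus (i) shows that replacing
$\eta$ by $\eta^R$ changes the sign of the path. This cancels the minus sign
in \eqref{fomin} and gives \eqref{sym}. In the same way, (ii) shows that
every term of $H^-_{D\setminus K}[ab;zw]\,(\zeta(z)\wedge\zeta(w))$ has a
sign that depends only on $\eta$.

For the outer determinant, take disjoint paths from $x$ to $z'$ and from $w'$
to $y$. Join them by a curve that runs radially from $z'$ towards $o$, turns
counterclockwise on a small circle, and runs radially out to $w'$. The point
$o$ is on the left of the resulting crosscut. By (i) and (ii), the product of
the signs of the two paths is a fixed multiple of the sign of
$\zeta(z')\wedge\zeta(w')$. Exchanging $z'$ and $w'$ reverses this sign, which
again cancels the minus sign in \eqref{fomin}.
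\end{proof}

\subsection{Endpoints joined to infinity}\label{detsec}

\begin{proposition}\label{planar}
If $x,y$ are joined to infinity in $\Z^2\setminus A$, then \eqref{oriented}
and \eqref{unoriented} hold.
\end{proposition}

\begin{proof}
We may assume that $A$ is finite, since the weights in $A\cap B_\rho$
increase to those in $A$ as $\rho\to\infty$. Condition on the parts of
$\gamma$ before its first and after its last visit to $C_n$, and on the first
and last edges of the remaining piece. This piece is a LERW through $0$ in
the slit domain. Our estimates are preserved by mixtures, so we may assume
the following, with $R\asymp e^n$:
\begin{itemize}
\item $Q_R\subset A$, and $x,y$ are boundary edges as in Lemma \ref{signs};
\item the unbounded component of $\Z^2\setminus A$ meets $Q_{10R}$.
\end{itemize}
Put $r=2e^k$, $s=Lr$, $t=\epsilon R$ and $D=Q_{s-1}$. The large constant $L$
and the small constant $\epsilon$ are chosen in Step 1. After that we take
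$R/r$ large.

\medskip\noindent\emph{Step 1: two spinors.} Let
\[ g_K(z)=\sum_{w\in K}H^-_{\Z^2\setminus K}(z,w)\varphi(w),\quad
\varphi_K=\varphi-g_K,\quad \psi_A(w)=\co(G^-_A(\cdot,w)), \]
with $g_K=\varphi$ on $K$. We have $|g_K|\lesssim r^{1/2}$. Letting the outer
radius tend to infinity in Lemma \ref{beur} gives
$|g_K(z)|\lesssim r\nm z^{-1/2}$ for $\nm z\ge r$. By Lemma \ref{green},
$|\psi_A(w)-\psi(w)|\lesssim\nm w^{1/2}/R$ on $Q_{R/2}$.

Now use the difference estimates and Lemma \ref{psi}. Given $\delta>0$, we
can choose $L$ and $\epsilon$ so that $\varphi_K-\zeta$ is at most
$\delta s^{1/2}$ on $\Gamma_s$, with differences at most $\delta s^{-1/2}$.
Likewise $\psi_A-4\zeta/(\pi|\zeta|^2)$ is at most $\delta t^{-1/2}$ on
$\Gamma_t$, with differences at most $\delta t^{-3/2}$. For two points on the
same square, $|\zeta(z)\wedge\zeta(w)|\asymp|z-w|$. We write
$f(z)\wedge f(w)=f(z)\wedge(f(w)-f(z))$, continuing $f$ along the shorter arc
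from $z$ to $w$. For small $\delta$ this yields
\begin{equation}\label{wedge}
\frac{\varphi_K(z)\wedge\varphi_K(w)}{\zeta(z)\wedge\zeta(w)}\asymp1,\qquad
\frac{\psi_A(z')\wedge\psi_A(w')}{\zeta(z')\wedge\zeta(w')}\asymp R^{-2}
\end{equation}
for distinct $z,w\in\Gamma_s$ and distinct $z',w'\in\Gamma_t$. In particular,
both ratios are positive.

\medskip\noindent\emph{Step 2: the expansion.} Split a path from $K$ to $\p A$
at its first visit to $\Gamma_s$ and its last visit to $\Gamma_t$. The
Cauchy--Binet formula gives
\begin{equation}\label{CB}
H^\pm_{A\setminus K}[ab;xy]=\sum H^\pm_{D\setminus K}[ab;zw]\,
G^\pm_{A\setminus K}[zw;z'w']\,H^\pm_{A\setminus Q_t}[z'w';xy],
\end{equation}
where the sum is over unordered pairs in $\Gamma_s$ and in $\Gamma_t$.

To estimate the middle factor, consider the region
$s/2\le\nm z\le2s$, $t/2\le\nm{z'}\le2t$. Suppose that $\Phi=\Phi_0+\Phi_1$
there, where $|\Phi_j|\le M_j$ and both terms are harmonic in each variable.
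Subtract one row of the $2\times2$ matrix from the other, and then one
column from the other, again continuing along the shorter arcs. The
difference estimates show that
\begin{equation}\label{detdiff}
\big|\Phi[zw;z'w']-\Phi_0[zw;z'w']\big|
\lesssim M_1(M_0+M_1)\,\frac{|z-w|\,|z'-w'|}{rR}.
\end{equation}

\medskip\noindent\emph{Step 3: the signed determinant.} By Lemmas
\ref{green} and \ref{taylor},
\[ G^-_A(z,z')=\varphi(z)\cdot\psi_A(z')+O((r/R)^{3/2}),\qquad z\in Q_{2s}. \]
We subtract the contribution of the paths that hit $K$ and get
\[ G^-_{A\setminus K}(z,z')=(\varphi-g_{K,A})(z)\cdot\psi_A(z')
+O((r/R)^{3/2}), \]
where $g_{K,A}$ is defined like $g_K$ but with $H^-_{A\setminus K}$. The
spinor $g_K-g_{K,A}$ vanishes on $K$, is harmonic on $A\setminus K$, and is
$O(rR^{-1/2})$ on $\p A$, hence everywhere. By Lemma \ref{beur} it is
$O(r^{3/2}/R)$ on $Q_{2s}$. Since $|\psi_A(z')|\lesssim R^{-1/2}$,
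\begin{equation}\label{GK}
G^-_{A\setminus K}(z,z')=\varphi_K(z)\cdot\psi_A(z')+O((r/R)^{3/2}).
\end{equation}
Apply \eqref{detdiff} with $M_0\asymp(r/R)^{1/2}$ and $M_1\asymp(r/R)^{3/2}$,
and compare with \eqref{wedge}. The result is
\begin{equation}\label{middle}
G^-_{A\setminus K}[zw;z'w']=\big(\varphi_K(z)\wedge\varphi_K(w)\big)
\big(\psi_A(z')\wedge\psi_A(w')\big)\,[1+O(r/R)].
\end{equation}
By Lemma \ref{signs} and \eqref{wedge}, all terms of the signed sum
\eqref{CB} have the same sign. The relative error therefore passes to the
sum:
\[ \big|H^-_{A\setminus K}[ab;xy]\big|=I(\eta)\,I_A\,[1+O(r/R)], \]
where
\begin{align*}
I(\eta)&=\Big|\sum H^-_{D\setminus K}[ab;zw]\,
\big(\varphi_K(z)\wedge\varphi_K(w)\big)\Big|
=\big|P^-\varphi_K(a)\wedge P^-\varphi_K(b)\big|,\\
I_A&=\Big|\sum H^-_{A\setminus Q_t}[z'w';xy]\,
\big(\psi_A(z')\wedge\psi_A(w')\big)\Big|.
\end{align*}
Note that $I_A$ does not depend on $\eta$ or $k$. Lemmas \ref{green} and
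\ref{trace} give $F^-_K(A)=\det G^-|_K\,[1+O(r/R)]$. If we set
\begin{equation}\label{q}
q(\eta)=4^{-|\eta|}\,I(\eta)\,\det G^-|_K,
\end{equation}
then \eqref{sym} becomes
\begin{equation}\label{factor}
\Lambda(\eta)+\Lambda(\eta^R)=\kappa(A)\,I_A\,q(\eta)\,[1+O(r/R)].
\end{equation}
Summing over $\pairs_1$ gives $2\Lambda(0)=\kappa(A)I_A\,q_0\,[1+O(1/R)]$,
where $q_0=\sum_{\eta\in\pairs_1}q(\eta)$ is positive by \eqref{abs} and
\eqref{wedge}. This proves \eqref{unoriented} with $q/q_0$ in place of $p$.
Comparison with \eqref{lawler} shows that $p=q/q_0$.

\medskip\noindent\emph{Step 4: the unsigned determinant.} Let
$\ell=\log(R/r)$, and let $\tau$ be the exit time of $A$. Recall that
$G_A(z,w)=\E^z[\pot(S_\tau-w)]-\pot(z-w)$. For $z\in Q_{R/2}$, the Beurling
estimate gives $\E^z[\log|S_\tau|]=\log R+O(1)$. Hence $G_A(\cdot,z')$ is
bounded on $Q_{t/5}$, and it equals $G_A(0,z')+O(r/R)$ on $Q_{2s}$.
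Subtracting the paths that hit $K$, we get
\[ G_{A\setminus K}(z,z')=\Prob^z\{S[0,\tau]\cap K=\emptyset\}\,G_A(0,z')
+O(r/R). \]
The main term has rank one. It is $O(1/\ell)$ because $K$ is connected and
has diameter of order $r$. By \eqref{detdiff}, \eqref{wedge} and
\eqref{middle},
\begin{equation}\label{compare}
\big|G_{A\setminus K}[zw;z'w']\big|
\lesssim\ell^{-1}\big|G^-_{A\setminus K}[zw;z'w']\big|.
\end{equation}

We claim next that
\begin{equation}\label{logF}
F_K(A)\asymp\ell\,F_K(D).
\end{equation}
Indeed, $E=G_A-G_D$ equals $(2/\pi)\ell+O(1)$ on $Q_{3r}\times Q_{3r}$. Let
$f=E(\cdot,0)/E(0,0)^{1/2}$. Then $E'=E-f\otimes f$ is positive semidefinite,
and
\[ E'(z,z)\le E(z,z)-2E(z,0)+E(0,0)=O(1). \]
With $G=G_D|_K$, we have
$\tr((G+f\otimes f)^{-1}E')\le\tr(G^{-1}E')=O(1)$ by Lemma \ref{trace}. Thus
$F_K(A)/F_K(D)\asymp1+(f,G^{-1}f)$. The same lemma gives
$(f,G^{-1}f)\lesssim\ell$. For the reverse bound, $(f,G^{-1}f)$ is the energy
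of a function that is of order $\ell^{1/2}$ on $K$ and vanishes off $D$.
The set $K$ meets at least $cr$ parallel lattice lines, and each of them
contributes at least $c\ell/s$. This proves \eqref{logF}.

By \eqref{fomin}, the first and last factors of the unsigned sum \eqref{CB}
are bounded in absolute value by the corresponding $\Pi$. Since the terms of
the signed sum have one sign, \eqref{abs} and \eqref{compare} give
\[ \big|H_{A\setminus K}[ab;xy]\big|\lesssim\ell^{-1}\kappa(D\setminus K)\,
\kappa(A\setminus Q_t)\,\big|H^-_{A\setminus K}[ab;xy]\big|. \]
By \eqref{logF} and \eqref{kappa},
\[ \ell^{-1}F_K(A)\,\kappa(D\setminus K)\asymp\kappa(D)F^-_K(D)
\le\kappa(D)F^-_K(A). \]
We insert these bounds in \eqref{anti} and \eqref{sym} and use
\eqref{kappa} and \eqref{quarter}:
\[ \frac{|\Lambda(\eta)-\Lambda(\eta^R)|}{\Lambda(\eta)+\Lambda(\eta^R)}
\lesssim\frac{\kappa(D)\,\kappa(A\setminus Q_t)}{\kappa(A)}
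\le\frac{\kappa(D)}{\kappa(Q_t)}\asymp\Big(\frac rR\Big)^{1/4}. \]
Together with \eqref{unoriented}, this proves \eqref{oriented}.
\end{proof}

We record two consequences of the proof. In the same setting, combining
\eqref{q} and \eqref{factor} with \eqref{kappa}, \eqref{quarter}, \eqref{abs}
and \eqref{wedge} gives
\begin{align}
\Lambda(0)&\gtrsim R^{-7/4}\sum_{z',w'\in\Gamma_t}
\Pi_{A\setminus Q_t}(z'w';xy)\,|z'-w'|,\label{lowerout}\\
p(\eta)&\gtrsim r^{-1/4}\,4^{-|\eta|}F_K(D)\sum_{z,w\in\Gamma_s}
\Pi_{D\setminus K}(ab;zw)\,|z-w|.\label{lowerin}
\end{align}
By summing over boundary edges, \eqref{lowerout} also holds when $x,y$ are
vertices.

\section{General domains and the proof of \eqref{tilted}}\label{gensec}

If $x$ lies on a hole of $A$, then the path can go around the hole and
\eqref{sym} fails. We will show that the middle of the path rarely travels
far enough to notice this. The same argument handles $\lambda_n$. In this
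section $\Prob$ denotes either $\lambda_n^\#$ or $\lambda^\#_{A,x,y}$ with
$A\supset C_{n+1}$, and as before we may take $A$ finite.

For $m<n$, let $\gamma^{(m)}$ be the part of $\gamma$ between its first and
last visits to $C_m$. Let $\xi_m=(\xi_m^1,\xi_m^2)$ be the two remaining
pieces, including their tips in $C_m$. Let $Y_m$ be the least integer
$l\in[m,n]$ with $\gamma^{(m)}\subset C_l$, and put $Y_m=n$ if there is none.

\subsection{Separation}

We state the separation lemma in two settings at once. In each of them two
paths start at points $x,y\in\p U$, cross a circle of radius $R$, and head for
a square $\Gamma$.
\begin{itemize}
\item \emph{Inward}. Here $A\supset B_R$ and $x,y\notin B_{2R}$. We put
$t=\epsilon R/4$, $U=A\setminus Q_t$, $\Gamma=\Gamma_t$, $U^*=U\cap B_{2R}$,
and $\rho_j=R(1-2^{-j-1})$.
\item \emph{Outward}. Here $x,y$ are the endpoints of $\eta\in\pairs_i$ and
$R=e^i+1$. We put $s=2Le^i$, $U=U^*=Q_{s-1}\setminus\eta$, $\Gamma=\Gamma_s$,
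and $\rho_j=R(1+2^{-j-1})$.
\end{itemize}
Let $\Xi_j$ be the set of pairs $\xi$ of disjoint SAWs in $U$ from $x$ and $y$,
each stopped when it first crosses the circle of radius $\rho_j$. We write
$x',y'$ for the tips and $h_\xi(\cdot)=\sum_{z\in\Gamma}H_{U\setminus\xi}(\cdot,z)$.
Define
\begin{align*}
Z_j&=\sum_{\xi\in\Xi_j}4^{-|\xi|}F_\xi(U)\,h_\xi(x')\,h_\xi(y'),\\
V_j&=\sum_{\xi\in\Xi_j}4^{-|\xi|}F_\xi(U)\sum_{z,w\in\Gamma}
\Pi_{U^*\setminus\xi}(x'y';zw)\,\frac{|z-w|}R.
\end{align*}
In $Z_j$ the two continuations may intersect. In $V_j$ they are disjoint, and
the weight favors separated endpoints.

\begin{lemma}[Separation]\label{sep}
In both settings, $Z_0\lesssim\sup_jV_j$ for all large $R$.
\end{lemma}

In the inward setting, the tips of $\xi$ are joined to infinity in the
complement of $(A\cap B_{2R})\setminus\xi$. So \eqref{lowerout} applies to this
domain, with $R/4$ in place of $R$, and summing over $\xi$ gives
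$\Lambda_A(0)\gtrsim R^{-3/4}V_j$. In the outward setting, $V_j$ is the sum in
\eqref{lowerin} divided by $R$, up to a constant. The lemma therefore gives
\begin{equation}\label{sepcor}
Z_0^{\rm in}\lesssim R^{3/4}\Lambda_A(0),\qquad
4^{-|\eta|}F_\eta(Q_{s-1})\,Z_0^{\rm out}(\eta)\lesssim e^{-3i/4}p(\eta).
\end{equation}

\subsection{Backtracking}

\begin{proposition}\label{back}
If $n\ge k+N$, $\eta\in\pairs_k$ and $k<m\le l<n$, then
\[ \Prob\{\eta\prec\gamma\}\lesssim p(\eta),\qquad
\Prob\{\eta\prec\gamma,\ Y_m>l\}\lesssim p(\eta)\,e^{m-l}. \]
\end{proposition}

The event $Y_m>l$ says that one of the arms reaches $\p C_l$ and later
returns to $C_m$.

\begin{proof}[Proof for $\lambda_n^\#$]
The first bound is contained in \eqref{lawler}. We use two more results from
\cite{L}, namely Corollary 2.14 and Proposition 2.30.
\begin{itemize}
\item[(a)] Let $\sigma$ be a SAW from $0$, stopped at $\p C_i$. A walk from
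its tip that is conditioned to avoid $\sigma$ enters $C_m$ with probability
$O(e^{m-i})$.
\item[(b)] $|\lambda_{i+1}|\asymp|\lambda_i|$, and
$\lambda_n(\gamma')\lesssim\lambda_i(\gamma')|\lambda_n|/|\lambda_i|$ for
$\gamma'\in\pairs_i$ and $i\le n$.
\end{itemize}
Suppose that an arm returns to $C_m$ between its first visits to $\p C_i$ and
$\p C_{i+1}$, where $l\le i<n$. Under $\mu_{i+1}$, the continuation of an arm
is the loop-erasure of the walk in (a), and $L_{i+1}\ge L_i$. So the
$\lambda_{i+1}$-mass of this event together with $\eta\prec\gamma$ is
$O(e^{m-i}\lambda_i(\eta))$. By (b) and \eqref{lawler}, its
$\lambda_n^\#$-probability is $O(e^{m-i}p(\eta))$. Now sum over $i\ge l$.
\end{proof}

Letting $n\to\infty$ shows that the same bound holds under $p$ for returns
that occur before the arms leave any fixed ball.

\begin{proof}[Proof for $\lambda_{A,x,y}^\#$]
After conditioning on the parts of $\gamma$ before its first and after its
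last visit to $C_n$, we are in the inward setting with $R=e^{n-1}$. In
addition, $\Z^2\setminus A$ contains a path from $C_n$ to $\p C_{n+1}$. Hence
$G_A(z,w)\lesssim1$ for $z,w\in B_R$ with $|z-w|\gtrsim R$.

Let $i\in\{n-c_0-1,n-c_0\}$, where the constant $c_0$ is so large that
$s=2Le^i\le t/20$. Put $D=Q_{s-1}$ and let $\eta'\in\pairs_i$. A path
$\gamma\succ\eta'$ consists of $\eta'$, an outward pair $\xi'\in\Xi_0$ started
at the endpoints of $\eta'$, an inward pair $\xi\in\Xi_0$, and two connecting
paths. By Lemma \ref{trace} and the bound on $G_A$,
\[ F_\xi(A)\lesssim F_\xi(A\setminus Q_t),\qquad
F_{\eta'\cup\xi'}(A)\lesssim F_{\eta'\cup\xi'}(D). \]
By \eqref{Wbounds}, the weight of the connecting paths is at most a product of
two random walk weights. Consider one of them, from a tip $a'$ of $\xi'$ to a
tip $x'$ of $\xi$. Splitting the walk at its first visit to $\Gamma_s$ and its
last visit to $\Gamma_t$ bounds this weight by $Ch_{\xi'}(a')h_\xi(x')$. We sum
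over $\xi,\xi'$ and apply \eqref{sepcor}:
\begin{equation}\label{dom}
\Lambda_A(\eta')\lesssim Z_0^{\rm in}\,4^{-|\eta'|}F_{\eta'}(D)\,
Z_0^{\rm out}(\eta')\lesssim p(\eta')\,\Lambda_A(0).
\end{equation}
This gives the first bound of the proposition.

Suppose now that $m<i$ and that an arm returns to $C_m$ after reaching
$\p C_{i+1}$. The return occurs on a connecting path, so the corresponding
random walk visits $C_m$. This walk first travels distance $e^i/10$ from $a'$,
which has probability $O(h_{\xi'}(a'))$ by Lemma \ref{rw}. It then reaches
$C_m$, and afterwards $\Gamma_s$, while avoiding $\eta'\cup\xi'$. Each of these
two crossings costs $O(e^{(m-n)/2})$ by the Beurling estimate. For such paths,
\eqref{dom} therefore holds with an extra factor $e^{m-n}$.

Take $i=n-c_0-1$. If $m\ge i$, the second bound of the proposition follows
from the first. If $m<i$, we have just bounded the returns after $\p C_{i+1}$.
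Earlier returns are determined by the pattern in $\pairs_{i+1}$. By
\eqref{dom} at level $i+1$, their probability is at most a constant times
their $p$-probability, which is $O(p(\eta)e^{m-l})$.
\end{proof}

\subsection{Reduction to Proposition \ref{planar}}

We first decorate $\gamma$ with loops and walks.
\begin{itemize}
\item If $\Prob=\lambda^\#_{A,x,y}$, then given $\gamma$ we let $\soup_0$ be a
Poisson process with intensity $\lm$ on the loops in $A$ that meet $\gamma$.
We put $J=n-1$.

\item If $\Prob=\lambda_n^\#$, let $x_i$ be the tip of $\gamma^i$. Let
${\mathcal L}_i$ be the set of loops in $\Z^2\setminus\{0\}$ that meet
$\gamma^i$ and leave $C_n$. Let $\tilde\Prob$ be the law of the walk
conditioned to avoid $0$, that is, the $h$-process for $\pot$. By the loop
measure formula for $\mu_n$ (see \cite[Section 1]{L}),
\[ \lambda_n(\gamma)=c_n4^{-|\gamma|}F_\gamma(C_n)\prod_{i=1,2}
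e^{\lm({\mathcal L}_i)}\,\pot(x_i)\,
\tilde\Prob^{x_i}\{S[1,\infty)\cap\gamma^i=\emptyset\}. \]
The disconnecting loops meet every arm, so they only affect the constant
$c_n$. Given $\gamma$, choose independently a Poisson process $\soup_0$ on the
loops in $C_n$ that meet $\gamma$, Poisson processes $\soup_i$ on
${\mathcal L}_i$, and walks $\omega^i$ from $x_i$ conditioned to avoid
$\gamma^i$. Let $J$ be the largest integer $j\le n-1$ such that
$\omega^1,\omega^2$ avoid $C_j$.
\end{itemize}
The Poisson normalizations cancel the loop factors in the weight of $\gamma$.
So the weight of a decorated path is proportional to $4^{-|\gamma|}$, times a
factor $\lm(\wp)^v/v!$ for each loop $\wp$ that occurs $v$ times in one of the
processes, times $\prod_i\pot(x_i)\tilde\Prob^{x_i}(d\omega^i)$ in the second
case. The only constraints are that each loop meets its path and that
$\omega^i$ avoids $\gamma^i$.

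Call a loop \emph{outer at level $m$} if it belongs to $\soup_0$ and meets
$\xi_m$, or belongs to $\soup_i$ and meets $\xi_m^i$. For $m\ge1$, let
${\mathcal E}_m$ be the event that $m\le J$ and that $C_J$ contains
$\gamma^{(m)}$ and all loops that are not outer at level $m$. Then
${\mathcal E}_{m+1}\subset{\mathcal E}_m$. Let $T$ be the largest $m$ for which
${\mathcal E}_m$ holds, with $T=0$ if there is none.

\begin{lemma}\label{regen}
Given $T=m\ge2$, the walks $\omega^i$, the pair $\xi_m$, and the outer loops at
level $m$, the path $\gamma^{(m)}$ is a LERW in $C_J\setminus\xi_m$ between the
tips of $\xi_m$, conditioned to visit $0$.
\end{lemma}

\begin{proof}
On ${\mathcal E}_m$, the given data determine whether ${\mathcal E}_{m+1}$
holds. So it suffices to condition on the data and on ${\mathcal E}_m$. What
remains to be chosen is a SAW through $0$ in $C_J\setminus\xi_m$, together with
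loops of $\soup_0$ in $C_J\setminus\xi_m$ that meet it. The walks $\omega^i$
avoid $C_J$ and impose no constraint. Summing over the loops gives the weight
$4^{-|\gamma^{(m)}|}F_{\gamma^{(m)}}(C_J\setminus\xi_m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We begin with the tail of $T$. Condition on $\gamma$ and write $Y=Y_m$. By (a),
$\Prob\{J\le j\mid\gamma\}\lesssim e^{j-n}$. If $J\ge Y+5$, then
${\mathcal E}_m$ fails only if some loop meets $C_Y$, leaves $C_J$, and avoids
$\xi_m^1$ or $\xi_m^2$. By Corollary \ref{loops}, this has conditional
probability $O(e^{Y-J})$. Summing over the values of $J$,
\[ \Prob\{T<m\mid\gamma\}\lesssim(n-Y+1)\,e^{Y-n}. \]
Proposition \ref{back} now gives, for $k<m<n$,
\begin{equation}\label{tail}
\Prob\{\eta\prec\gamma,\ T<m\}\lesssim p(\eta)\,(n-m)^2e^{m-n}.
\end{equation}
Summing over $\eta\in\pairs_1$, we also get
$\Prob\{T\le m\}\lesssim(n-m)^2e^{m-n}$ for $1\le m<n$.

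The domain $C_J\setminus\xi_m$ contains $C_{m-1}$, and the tips of $\xi_m$ are
joined to infinity in its complement. So Proposition \ref{planar} applies to
the conditional law in Lemma \ref{regen} whenever $m\ge m_0$, where $m_0-k$ is
a suitable constant. We use \eqref{tail} on the event $T<m_0$ and obtain
\begin{align*}
|\Prob\{\eta\prec\gamma\}-p(\eta)|
&\lesssim p(\eta)\Big[(n-k)^2e^{k-n}
+\sum_{m=m_0}^{n-1}(n-m)^2e^{m-n}e^{(k-m)/4}\Big]\\
&\lesssim p(\eta)\,e^{(k-n)/4}.
\end{align*}
This is \eqref{oriented}. For
$\Prob\{\eta\prec\gamma\}+\Prob\{\eta^R\prec\gamma\}$, the factor $e^{(k-m)/4}$
is replaced by $e^{k-m}$, and the error becomes $O(p(\eta)(n-k)^3e^{k-n})$. This
is the general form of \eqref{unoriented}. It also gives \eqref{tilted}, since
$\lambda_n^\#(\eta)=\lambda_n^\#(\eta^R)$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{sharpsec}

\subsection{Two dimensions}

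Let $R_0=\lceil e^{n+1}\rceil$ and
$A=\{z:|{\rm Re}\,z|,|{\rm Im}\,z|<R_0\}$, with $x=-R_0$ and $y=R_0$. Let $\eta$
be the straight path from $a=-\lceil e^k\rceil$ to $b=\lceil e^k\rceil$. Then
$p(\eta)>0$ by \eqref{lowerin}. We use the notation of Section \ref{detsec}
with $R=R_0/2$, and write $H^\pm$ for $H^\pm_{A\setminus K}$. By symmetry,
\[ H[ab;xy]=\big(H(a,x)+H(a,y)\big)\big(H(a,x)-H(a,y)\big). \]
By reflection, the second factor is the weight of the walks from $a$ to $x$
that also avoid the imaginary axis.

A walk from $a$ travels distance $|a|/2$ without hitting $K$ with probability
comparable to $r^{-1/2}$ \cite[Proposition 5.3.2]{LL}. By Lemma \ref{rw}, with
positive conditional probability it is then at distance of order $r$ from $K$
and from the imaginary axis. From there it reaches a central part of the left
half of $A$ with probability at least $c/\ell$ while avoiding $K$, and with
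probability at least $cr/R$ while avoiding the axis as well. It then exits at
$x$ with probability at least $c/R$. Hence
\[ H[ab;xy]\gtrsim\frac{r^{-1/2}}{\ell R}\cdot\frac{r^{1/2}}{R^2}
=\frac1{\ell R^3}. \]
For the signed kernel, split the walk at $\Gamma_s$ and $\Gamma_t$ and use
\eqref{GK}. Each entry of the matrix is $O(r^{-1/2}(r/R)^{1/2}R^{-1})$, so
$|H^-[ab;xy]|\lesssim R^{-3}$.

Lemmas \ref{green} and \ref{trace} give $F^-_K(A)\lesssim F^-_K(D)$. Therefore
\eqref{anti}, \eqref{sym}, \eqref{logF} and \eqref{kappa} yield
\[ \frac{\Lambda(\eta)-\Lambda(\eta^R)}{\Lambda(\eta)+\Lambda(\eta^R)}
\gtrsim\frac{F_K(D)}{\kappa(A)F^-_K(D)}
=\frac{\kappa(D)}{\kappa(A)\,\kappa(D\setminus K)}. \]
An odd loop in $D\setminus K$ winds around $K$, so its diameter is at least
$r$. We cover $D$ by a bounded number of squares of side $r/100$ and apply
Lemma \ref{trace} to each of them. This shows that the loops in $D$ of diameter
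at least $r$ have bounded measure, and so $\kappa(D\setminus K)\lesssim1$. By
\eqref{quarter}, the last display is at least $c(r/R)^{1/4}$. Combined with
\eqref{unoriented}, this proves the first assertion of Theorem \ref{sharp}.

Suppose next that \eqref{unoriented} held for $k=1$ with an exponent
$\alpha>1$. Consider the LERW in $B_R$ between the two boundary points on the
real axis. Let $u_j$ be the probability that it uses the edge $\{j,j+1\}$ in
either direction. We apply the assumed estimate with the origin moved to $j$.
Since $p$ has the symmetries of the lattice, $u_j/u_{j-1}=1+O(R^{-\alpha})$ for
$1\le j\le R/2$. Hence $u_{\lfloor R/2\rfloor}/u_0\to1$. However,
\cite[Theorem 1.2]{BLV} shows that along this axis $u_j$ is asymptotic to a
constant times the conformal radius at $j$ raised to the power $-3/4$. The
ratio therefore tends to $(3/4)^{-3/4}$, which is a contradiction.

\subsection{Higher dimensions}

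Let $d\ge3$, $R=\lceil e^{n+1}\rceil$, and let ${\bf e}$ be the first unit
vector. Take
\[ A=\{z:-R<z_1\le R,\ |z_j|\le R\mbox{ for }j\ge2\},\quad
x=-R\,{\bf e},\quad y=(R+1)\,{\bf e}. \]
The reflection $z_1\mapsto1-z_1$ preserves $A$ and exchanges $0$ with ${\bf e}$
and $x$ with $y$. Let $K=\{0,{\bf e}\}$. A last-exit decomposition gives
$H_A[0{\bf e};xy]=F_K(A)H_{A\setminus K}[0{\bf e};xy]$. Fomin's identity holds
in every dimension, so
\[ \Lambda([0,{\bf e}])-\Lambda([{\bf e},0])
=\frac{H_A(0,x)^2-H_A(0,y)^2}{2d}. \]
The function $f=H_A(\cdot,x)-H_A(\cdot,y)$ is odd under the reflection. By the
maximum principle it is nonnegative on $\{z_1\le0\}$, and there it dominates
the Poisson kernel of $A\cap\{z_1<0\}$ at $x$. Thus
$f(0)\gtrsim f(-{\bf e})\gtrsim R^{-d}$. Since $H_A(0,x)\asymp R^{1-d}$,
\begin{equation}\label{current}
\Lambda([0,{\bf e}])-\Lambda([{\bf e},0])\gtrsim R^{1-2d}.
\end{equation}

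To bound $\Lambda(0)$, we sum over the arm from $0$ to $x$:
\[ \Lambda(0)=\sum_{\gamma^1}(2d)^{-|\gamma^1|}F_{\gamma^1}(A)\,
H_{A\setminus\gamma^1}(0,y). \]
Let $\sigma$ be the part of $\gamma^1$ up to $\p C_{n-1}$, with tip $v$. Let
$\pi(\sigma)$ be the probability that a walk from $0$ reaches $\p C_{n-1}$
without meeting $\sigma$ after time $0$. Then
$H_{A\setminus\gamma^1}(0,y)\lesssim R^{1-d}\pi(\sigma)$. The total weight of
the $\gamma^1$ that start with $\sigma$ is
\[ (2d)^{-|\sigma|}F_\sigma(A)H_{A\setminus\sigma}(v,x)
\lesssim R^{1-d}\mu_{n-1}(\sigma). \]
Indeed, $\mu_{n-1}(\sigma)$ equals $(2d)^{-|\sigma|}F_\sigma(\Z^d)$ times the
probability that a walk from $v$ escapes to infinity. Once the walk has reached
$\p C_n$, it escapes with probability at least $c$, while it exits $A$ at $x$
with probability $O(R^{1-d})$. Therefore
\[ \Lambda(0)\lesssim R^{2-2d}\,\bar\pi,\qquad
\bar\pi=\sum_\sigma\mu_{n-1}(\sigma)\pi(\sigma). \]

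If \eqref{lawler} holds with exponent $\alpha$, then summing over $\pairs_1$ and
using $p(\eta)=p(\eta^R)$ bounds the left side of \eqref{current} by
$CR^{-\alpha}\Lambda(0)$. Hence $R^{\alpha-1}\lesssim\bar\pi\le1$, and
$\alpha\le1$. The number $\bar\pi$ is the probability that a random walk avoids
an independent infinite LERW, both stopped at $\p C_{n-1}$. For $d=3$,
Shiraishi \cite{Shir} proved that $\bar\pi=R^{\beta-2+o(1)}$; see also
\cite{LiS}. This gives $\alpha\le\beta-1$.\qed

\appendix

\section{Proof of Lemma \ref{sep}}

The scheme is that of the separation lemmas in \cite{Lcut,Masson,L}: separated
tips can be continued at polynomial cost, and close tips are rare. Let
$d_j=|\rho_j-\rho_{j+1}|=R2^{-j-2}$ and $V=\sup_jV_j$. Let $\theta$ be a small
constant, to be chosen at the end, and put $\delta=\max\{1,\theta d_j\}$. We
only consider $j$ up to the first value with $\theta d_j\le1$, so $d_j$ is
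always large. The constants in the two claims do not depend on $\theta$.

\begin{itemize}
\item \textbf{Claim 1.} There exists $b<\infty$ such that the pairs with
$|x'-y'|\ge\delta$ contribute $O((R/\delta)^bV)$ to $Z_j$.
\end{itemize}

Call the region between the circle of radius $\rho_j$ and $\Gamma$ the free
region. Apart from the two tips, it is contained in $U^*\setminus\xi$. Suppose
first that $\delta$ exceeds a large constant. Draw the line through the origin
that bisects the angle between $x'$ and $y'$. The discs of radius $\delta/4$
about the tips lie on opposite sides of this line.

A walk from $x'$ crosses its disc inside $U^*\setminus\xi$ with probability at
least $h_\xi(x')$. By Lemma \ref{rw}, with positive conditional probability it
ends at depth at least $\delta/8$ in the free region. From there, a Harnack
chain of $O(\log(R/\delta))$ discs on the same side of the line leads to points
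of $\Gamma$ at distance of order $R$ from the line. The same is true for $y'$.
Applying \eqref{Wbounds} to the two sides of the line, we get
\[ \sum_{z,w\in\Gamma}\Pi_{U^*\setminus\xi}(x'y';zw)\,\frac{|z-w|}R
\gtrsim(\delta/R)^b\,h_\xi(x')\,h_\xi(y'). \]
If $\delta$ is bounded and the tips are within a bounded distance, we first
move them into the free region along disjoint coordinate rays and then move
them apart. This takes a bounded number of steps, so the same bound holds
because $h_\xi\le1$. Summing over $\xi$ proves the claim.

\begin{itemize}
\item \textbf{Claim 2.} If $\delta>1$, the pairs with $|x'-y'|<\delta$
contribute $O(\theta^{1/2}Z_{j+1})$ to $Z_j$.
\end{itemize}

Fix the initial part $\xi^0\in\Xi_{j+1}$, with tips $x^0,y^0$, and put
$U^0=U\setminus\xi^0$. Let $\sigma^1,\sigma^2$ be the two extensions to level
$j$. We bound $h_\xi(x')$ by the corresponding quantity in
$U^0\setminus\sigma^1$, and then sum over $\sigma^2$ with $\sigma^1$ fixed. The
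term
\[ 4^{-|\sigma^2|}F_{\sigma^2}(U^0\setminus\sigma^1)\,h_\xi(y') \]
is the weight of the walks from $y^0$ to $\Gamma$ in $U^0\setminus\sigma^1$
whose loop-erasure begins with $\sigma^2$. If $|x'-y'|<\delta$, such a walk
comes within distance $\delta$ of $x'$. It must then travel distance $d_j/4$
without hitting $\sigma^1$, which has probability $O(\theta^{1/2})$ by the
Beurling estimate.

The function $h_{\xi^0}$ is harmonic in the disc of radius $d_j/2$ about $x'$.
By the Harnack inequality and the strong Markov property, the sum over
$\sigma^2$ is therefore $O(\theta^{1/2}h_{\xi^0}(y^0))$. The remaining sum over
$\sigma^1$ equals $h_{\xi^0}(x^0)$. This proves the claim.

\medskip
The two claims give
\[ Z_j\le C\,(2^{j+2}/\theta)^b\,V+C\theta^{1/2}Z_{j+1}. \]
At the last value of $j$ the second term is absent, because distinct tips are
at distance at least $1$. Choose $\theta$ so that $C\theta^{1/2}2^b\le1/2$.
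Iterating the inequality gives $Z_0\lesssim V$.\qed

\end{document}
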